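\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Esq}{E_{\mathrm{sq}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Multipartite squashed entanglement]
{A faithfulness result for multipartite squashed entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brand\~ao, Christandl and Yard proved that the squashed entanglement of a
bipartite state vanishes only if the state is separable. Li and Winter left
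open whether the same holds for three or more parties. We show that it does:
every state $\rho$ of $n$ systems of dimension at most $d$ lies within
$Cn^{5/4}d\,\Esq(\rho)^{1/4}$ of a fully separable state in trace norm.
Whatever the dimensions, it also lies within $Cn^{3/2}k^2\Esq(\rho)^{1/2}$ of a
state which is $k$-extendible on all parties at once.
\end{abstract}

\maketitle

\section{Introduction}

Strong subadditivity of the von Neumann entropy $H$ (\cite{LR73}) makes the
conditional mutual information a natural measure of quantum correlations.
Christandl and Winter \cite{CW04} used it to define the squashed entanglement
of a bipartite state, and the definition was extended to any number of parties
in \cite{AHS08,Y09}. For a state on $A_1\otimes\cdots\otimes A_n\otimes E$ put
\[
I(A_1:\cdots:A_n|E)=\sum_{i=1}^nH(A_i|E)-H(A_1\cdots A_n|E),
\]
where $H(A|E)=H(AE)-H(E)$. The \emph{squashed entanglement} of a state $\rho$
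on $A_1\otimes\cdots\otimes A_n$ is
\[
\Esq(\rho)=\tfrac12\inf I(A_1:\cdots:A_n|E),
\]
the infimum being over all finite dimensional systems $E$ and all extensions
of $\rho$ to $E$. A state is \emph{fully separable} if it is a convex
combination of states $\sigma_1\otimes\cdots\otimes\sigma_n$. In that case
$\Esq(\rho)=0$, because $E$ can record the term of the combination. The measure
is called \emph{faithful} if the converse holds. When the infimum is attained,
the converse follows from the structure theorem of \cite{HJPW04}. But no bound
on the dimension of $E$ is available (cf.\ \cite{AS26}), so one needs an
estimate which does not involve it.

We first recall the case $n=2$. Write $d_i=\dim A_i$. Brand\~ao, Christandl and
Yard \cite{BCY11} proved faithfulness by finding a separable $\sigma$ with
\begin{equation}\label{BCY}
\norm{\rho-\sigma}_1\le C\big(d_1d_2\,\Esq(\rho)\big)^{1/2};
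\end{equation}
see also \cite{LW14,BT24}. Li and Winter \cite{LW18} gave a second proof, with
the bound $Cd_1\Esq(\rho)^{1/4}$. They apply the recovery map of Fawzi and
Renner \cite{FR15} repeatedly, so as to draw many copies of $A_1$ out of $E$,
and then use a de Finetti theorem.

For $n\ge3$ these results show that a state with $\Esq(\rho)=0$ is separable
across every bipartition. This is weaker than full separability, already for
three qubits (\cite{UPB99}). The appendix of \cite{LW18} poses the
multipartite problem and describes the obstacle: the recovery maps of different
parties act on the same system $E$ and may interfere with each other. Wilde
\cite{W15a} proved faithfulness of a larger quantity, the conditional
entanglement of multipartite information, where each party has its own
extension. To our knowledge the problem for $\Esq$ has remained open. Our main
result settles it, with the exponent that Li and Winter aimed at.

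\begin{thm}\label{thm-main}
There is an absolute constant $C$ with the following property. Let $n\ge2$, let
$\rho$ be a state on $A_1\otimes\cdots\otimes A_n$, and let
$d=\max(d_1,\dots,d_{n-1})$. Then there is a fully separable state $\sigma$
with
\[
\norm{\rho-\sigma}_1\le C\,n^{5/4}\,d\,\Esq(\rho)^{1/4}.
\]
\end{thm}

The constant is polynomial in the number of parties. Some dependence on $d$ is
necessary (Remark \ref{rem-sharp}), but it disappears if separability is
relaxed. Call $\sigma$ \emph{$k$-extendible} if there is a state on
$A_1^{\otimes k}\otimes\cdots\otimes A_n^{\otimes k}$, invariant under
permutations of the $k$ copies of each party, whose marginal on one copy of
each party is $\sigma$.

\begin{thm}\label{thm-ext}
For every state $\rho$ on $A_1\otimes\cdots\otimes A_n$ and every $k\ge1$ there
is a $k$-extendible state $\sigma$ with
\[
\norm{\rho-\sigma}_1\le C\,n^{3/2}\,k^2\,\Esq(\rho)^{1/2},
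\]
where $C$ is an absolute constant.
\end{thm}

This is a multipartite version of Theorem 1 of \cite{LW18}, which has $k$ in
place of $k^2$ and extends one party only. In view of \eqref{BCY} one may hope
for more than Theorem \ref{thm-main}, and we do not know the answer to the
following.

\medskip
\noindent{\bf Problem:} Let $n\ge3$. Can the exponent $\frac14$ in Theorem
\ref{thm-main} be replaced by $\frac12$, with a constant depending on $n$ and
the dimensions?
\medskip

We keep the strategy of \cite{LW18}, but work with dilations of the recovery
maps, the rotated Petz maps of \cite{W15b,JRSWW18}. These dilations almost
commute on a purification of $D=\rho_E$. Each of them also preserves $D$
exactly, so the same commutator estimate applies at every position of a long
word. This removes the interference and gives Theorem \ref{thm-ext}.

For Theorem \ref{thm-main} we use an idea from operator space theory. In their
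proof of a Maurey type theorem, Junge and Lee \cite{JL08}, building on
\cite{J05,X06}, realize the operator Hilbert space $OH$ as the constant
functions in a sum of weighted column and row spaces. An estimate for $OH$ then
becomes an integral of column and row estimates. Here the three norms are
\[
\Vert xD^{1/2}\Vert,\qquad \Vert D^{1/2}x\Vert,\qquad \Vert D^{1/4}xD^{1/4}\Vert .
\]
Entropy controls commutators in the first two, where we can only add errors by
the triangle inequality. In the third the relevant channels are self-adjoint,
and we can add the \emph{squares} of the errors. The real interpolation formula
lets us pass from one side to the other. The price is a random modular rotation
of each party, and a second use of the same formula shows that this rotation
does little harm. We obtain in particular the following.

\begin{cor}\label{cor-faithful}
For every $n\ge2$, a state $\rho$ on $A_1\otimes\cdots\otimes A_n$ is fully
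separable if and only if $\Esq(\rho)=0$.
\end{cor}

Here is the plan. Section \ref{sec-prelim} introduces the dilations, which we
call emitters. Section \ref{sec-ext} reduces the problem to commutator
estimates. These are proved in section \ref{sec-comm}, together with Theorem
\ref{thm-ext} and the interpolation formula. Section \ref{sec-phase} treats the
modular rotation, and section \ref{sec-one} shows that one rotated copy of each
party reproduces $\rho$. The last section combines the estimates.

\section{Preliminaries and notation}\label{sec-prelim}

Hilbert spaces are finite dimensional, inner products are linear in the second
variable, and logarithms are natural. We write $AB$ for $A\otimes B$ and extend
operators by the identity. The space of operators on $A$ with the
Hilbert--Schmidt norm is $S_2(A)$. A norm without subscript is a Hilbert space
norm, $\norm{\cdot}_1$ is the trace norm and $\norm{\cdot}_\infty$ the operator
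norm. The notation $a\lesssim b$ means $a\le Cb$ with an absolute constant $C$.

Put $\bA=A_1\cdots A_n$. The entropy is continuous, and the fully separable
states and the $k$-extendible states form compact sets. It is therefore enough
to fix an \emph{invertible} state $\rho$ on $\bA E$ and to prove both theorems
for its marginal $\rho_{\bA}$, with $\Esq$ replaced by
\[
\eps=I(A_1:\cdots:A_n|E).
\]
We also put $\eps_i=I(A_i:A_{i+1}\cdots A_n|E)$ for $i<n$, and
$\eps_{ij}=I(A_i:A_j|E)$ for $i\ne j$.

\begin{lem}\label{lem-entropy}
We have $\sum_{i<n}\sqrt{\eps_i}\le\sqrt{n\eps}$, and
$\sum_{j\ne i}\sqrt{\eps_{ij}}\le\sqrt{n\eps}$ for each $i$.
\end{lem}

\begin{proof}
The sum $\sum_{i<n}\eps_i$ telescopes to $\eps$. For fixed $i$,
\[
\eps-\sum_{j\ne i}\eps_{ij}
=\sum_{j\ne i}H(A_j|A_iE)-H\big((A_j)_{j\ne i}\,\big|\,A_iE\big)\ge0
\]
by strong subadditivity. Now apply the Cauchy--Schwarz inequality.
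\end{proof}

Let $D=\rho_E$, and let $\Delta$ be the positive operator on $S_2(E)$ given by
$\Delta h=DhD^{-1}$. If $K$ is a Hilbert space with orthonormal basis
$(e_\alpha)$, we write $X\in K\otimes S_2(E)$ as
$X=\sum_\alpha e_\alpha\otimes x_\alpha$ and call $K$ the \emph{output space}
of $X$. Elements of $S_2(E)$ have output space $\mathbb{C}$. Functions of
$\Delta$ act on the coefficients $x_\alpha$. For
$Y=\sum_\beta f_\beta\otimes y_\beta$ define
\[
X\star Y=\sum_{\alpha,\beta}e_\alpha\otimes f_\beta\otimes x_\alpha D^{-1/2}y_\beta .
\]
This product is associative with unit $D^{1/2}$, and $Y^{\star m}$ denotes the
$m$-th power. The output spaces of different factors are regarded as distinct
labelled systems, so their order in a tensor product is immaterial. Thus
\[
\delta(X,Y)=\norm{X\star Y-Y\star X}
\]
makes sense, and $\delta(X,Y)^2=\sum_\alpha\delta(x_\alpha,Y)^2$. If $X$ is a
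unit vector and $F$ is a tensor factor of its output space, $[X]_F$ is the
reduced state of $X$ on $F$. For unit vectors we have
\begin{equation}\label{marginal}
\norm{[X]_F-[X']_F}_1\le2\norm{X-X'}.
\end{equation}

We call $Y$ an \emph{emitter} if
\[
\sum_\beta y_\beta^*y_\beta=D=\sum_\beta y_\beta y_\beta^* .
\]
In other words, the $y_\beta D^{-1/2}$ are the Kraus operators of a channel
fixing $D$, and the output space is the environment of this channel. Emitters
are unit vectors. Products of emitters are emitters, and so is
$\Delta^{\ii t}Y$ for $t\in\R$.

\begin{lem}\label{lem-emitter}
Let $Y$ be an emitter.
\begin{itemize}
\item[(1)] The maps $X\mapsto Y\star X$ and $X\mapsto X\star Y$ are isometric.
If $X$ is a unit vector with output space $K$, then
$[Y\star X]_K=[X]_K=[X\star Y]_K$.
\item[(2)] For emitters $X,X'$ we have
$\delta(X\star X',Y)\le\delta(X,Y)+\delta(X',Y)$.
\item[(3)] $\delta(\Delta^{\ii t}X,\Delta^{\ii u}Y)=\delta(\Delta^{\ii(t-u)}X,Y)$
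for all $X$ and $t,u\in\R$.
\end{itemize}
\end{lem}

\begin{proof}
The two defining identities give
$\langle Y\star x,Y\star x'\rangle=\langle x,x'\rangle=\langle x\star Y,x'\star Y\rangle$
for $x,x'\in S_2(E)$, which proves (1). For (2), move $Y$ past $X'$ and then
past $X$, and use (1). Part (3) holds since $\Delta^{\ii u}$ is unitary and
multiplicative for $\star$.
\end{proof}

We regard an operator $X\in S_2(AE)$ as a vector with output space
$S_2(A)=A\otimes\overline{A}$. Then $[X]_A=\tr_E(XX^*)$, and $X$ is an emitter
if and only if $\tr_A(X^*X)=D=\tr_A(XX^*)$. If $Y\in S_2(BE)$ for another system
$B$, then $X\star Y$ is the operator $XD^{-1/2}Y$ on $ABE$. If $W$ is an emitter
with output space $K$, then $W\star X$ arises from $X$ by an isometry acting on
$E$ from the left. Hence
\begin{equation}\label{depends}
[W\star X]_{KA}\ \text{ depends on $X$ only through $XX^*$.}
\end{equation}
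For any group $A$ of parties and $s\in\R$ we have the \emph{Petz emitters}
\[
P_A(s)=\rho_{AE}^{1/2+\ii s}D^{-\ii s},\qquad P_A=P_A(0).
\]
Note that $P_A(s)P_A(s)^*=\rho_{AE}$.

\section{The extension problem}\label{sec-ext}

We reduce full separability to extendibility, and extendibility to a question
about commutators. The first step is the de Finetti theorem of
\cite{CKMR07,NOP09}. We include the short proof of the form that we need.

\begin{prop}\label{prop-definetti}
Every $k$-extendible state on $\bA$ is within $\frac2k\sum_{i<n}d_i^2$ of a
fully separable state in trace norm.
\end{prop}

\begin{proof}
Let $\tau$ be an invariant extension. The vector $\tau^{1/2}$ purifies $\tau$
and belongs to $\bigotimes_i\Sym^k(A_i\otimes\overline{A_i})$. For a Hilbert
space $K$ of dimension $N$ put $N_k=\dim\Sym^kK$, and consider the channel from
$\Sym^kK$ to $K$ given by
\[
\Lambda(x)=N_k\int\langle\varphi^{\otimes k},x\varphi^{\otimes k}\rangle\,
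|\varphi\rangle\langle\varphi|\,d\varphi ,
\]
where $d\varphi$ is the uniform probability on the unit sphere. The operator
$N_{k+1}\int|\varphi\rangle\langle\varphi|^{\otimes(k+1)}d\varphi$ is the
average of all permutations, and $N_k/N_{k+1}=(k+1)/(k+N)$. Hence
\[
\Lambda(x)=\frac{k}{k+N}\,x_1+\frac{N}{k+N}\,\tr(x)\frac1N ,
\]
where $x_1$ is the partial trace of $x$ onto the first copy. For
$i=1,\dots,n-1$ in turn, replace the partial trace onto the first copy of
$A_i\otimes\overline{A_i}$ by $\Lambda$. The $i$-th replacement moves the state
by at most $2d_i^2/k$, and the final state is fully separable. It stays so when
the spaces $\overline{A_i}$ are traced out.
\end{proof}

\begin{prop}\label{prop-reorder}
Let $Z_i\in S_2(A_iE)$, $1\le i\le n$, be random emitters such that
\[
\E\,\delta(Z_i^{\star l},Z_j^{\star m})\le\eta_{ij}
\qquad(i<j,\ \ 0\le l,m\le k).
\]
Then there is a $k$-extendible state $\sigma$ with
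\[
\norm{\E\,[Z_1\star\cdots\star Z_n]_{\bA}-\sigma}_1\le6\sum_{i<j}\eta_{ij}.
\]
\end{prop}

\begin{proof}
The output space of $\Omega=Z_1^{\star k}\star\cdots\star Z_n^{\star k}$
contains $k$ copies of each $A_i$. Choose one copy for each $i$, and let $F$ be
the tensor product of the chosen copies. Write
$Z_i^{\star k}=L_i\star Z_i\star R_i$, where the middle factor carries the
chosen copy and $L_i,R_i$ are powers of $Z_i$. Put
\[
\Omega'=(L_1\star\cdots\star L_n)\star(Z_1\star\cdots\star Z_n)\star(R_1\star\cdots\star R_n).
\]
By Lemma \ref{lem-emitter}(1), $[\Omega']_F=[Z_1\star\cdots\star Z_n]_{\bA}$.

We can pass from $\Omega$ to $\Omega'$ by exchanging adjacent factors, in such a
way that exactly the pairs $(Z_i,L_j)$, $(R_i,L_j)$ and $(R_i,Z_j)$ with $i<j$
are exchanged, once each. By Lemma \ref{lem-emitter}(1), exchanging $X$ and $Y$
moves the vector by $\delta(X,Y)$, wherever they stand in the word. Thus
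$\E\norm{\Omega-\Omega'}\le3\sum_{i<j}\eta_{ij}$. Let $\sigma$ be the average of
$\E[\Omega]_F$ over the $k^n$ choices of $F$. It is $k$-extendible, as one sees
by averaging the state of all copies over permutations. The estimate follows
from \eqref{marginal}.
\end{proof}

\section{Commutators of Petz emitters}\label{sec-comm}

\subsection{The case of two parties}
Let $A$ and $B$ be disjoint groups of parties, and write $I=I(A:B|E)$. Put
$U(z)=\rho_{AE}^{z}D^{-z}\rho_{BE}^{z}$ and
\[
a(t)=\big\Vert U(\tfrac12+\ii t)-\rho_{ABE}^{1/2+\ii t}\big\Vert,\qquad
b(t)=\big\Vert U(\ii t)\rho_{ABE}^{1/2}-\rho_{ABE}^{1/2+\ii t}\big\Vert .
\]
The next identity is a Hilbert--Schmidt form of the Hirschman type argument of
\cite{JRSWW18}. Estimates of this kind also appear in \cite{CV20,FHSW22}.

\begin{prop}\label{prop-identity}
We have
\[
I=\frac\pi2\int_\R\Big(\frac{a(t)^2}{\cosh^2\pi t}+\frac{b(t)^2}{\sinh^2\pi t}\Big)dt .
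\]
\end{prop}

\begin{proof}
Let $f(z)=\tr\big(U(z)\rho_{ABE}^{1-z}\big)$, so that $f(0)=1$ and $f'(0)=-I$.
The operator $U(\ii t)$ is unitary. Taking the trace over $A$ first, we see that
$\Vert U(\frac12+\ii t)\Vert=1$. Hence
\[
a(t)^2=2-2\re f(\tfrac12+\ii t),\qquad b(t)^2=2-2\re f(\ii t).
\]
For $g(z)=1-e^{\lambda z}$ with real $\lambda\ne0$, two standard Fourier
integrals give
\[
\pi\int_\R\frac{g(\frac12+\ii t)}{\cosh^2\pi t}\,dt
=2-\frac{\lambda e^{\lambda/2}}{\sinh(\lambda/2)},\qquad
\pi\int_\R\frac{g(\ii t)+g(-\ii t)}{2\sinh^2\pi t}\,dt
=\lambda\coth\frac\lambda2-2 .
\]
Their sum is $-\lambda=g'(0)$. By the spectral theorem, $1-f$ is a finite linear
combination of such functions $g$. So the two integrals for $1-f$ add up to $I$,
and it remains to take real parts.
\end{proof}

\begin{prop}\label{prop-two}
We have
\begin{gather}
\int_{-1}^1\norm{P_A(s)\star P_B(s)-P_{AB}(s)}ds\lesssim\sqrt I,\label{two-a}\\
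\int_{-1}^1\delta\big(\Delta^{\ii t}P_A,P_B(s)\big)\,dt\lesssim\sqrt I
\qquad(|s|\le1),\label{two-b}\\
\int_\R\delta\big(\Delta^{\ii t}P_A,P_B\big)^2\frac{dt}{\cosh2\pi t}\le\frac8\pi\,I.\label{two-c}
\end{gather}
\end{prop}

\begin{proof}
Let $c=a+b$. Since $\cosh^2\pi t+\sinh^2\pi t=\cosh2\pi t$, Proposition
\ref{prop-identity} and the Cauchy--Schwarz inequality give
\begin{equation}\label{c-bound}
\int_\R\frac{c(t)^2}{\cosh2\pi t}\,dt\le\frac2\pi\,I .
\end{equation}
In particular $\int_{-2}^2c(t)\,dt\lesssim\sqrt I$. As
$P_A(s)\star P_B(s)=U(\frac12+\ii s)D^{-\ii s}$, the integrand in \eqref{two-a}
is $a(s)$. This proves \eqref{two-a}.

Put $M(t)=U(\ii t)^*U(\frac12+\ii t)$. Then
\[
\big\Vert M(t)-\rho_{ABE}^{1/2}\big\Vert
=\big\Vert U(\tfrac12+\ii t)-U(\ii t)\rho_{ABE}^{1/2}\big\Vert\le c(t).
\]
With $q=t-s$ and the unitary $u=D^{\ii s}\rho_{BE}^{\ii q}$ we compute
\begin{align*}
\rho_{BE}^{-\ii t}\,\big(\Delta^{\ii t}P_A\star P_B(s)\big)\,u
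&=\rho_{BE}^{-\ii t}D^{\ii t}\rho_{AE}^{1/2}D^{-1/2-\ii t}\rho_{BE}^{1/2+\ii t}=M(t),\\
\rho_{BE}^{-\ii t}\,\big(P_B(s)\star\Delta^{\ii t}P_A\big)\,u
&=\rho_{BE}^{1/2-\ii q}D^{-1/2+\ii q}\rho_{AE}^{1/2}D^{-\ii q}\rho_{BE}^{\ii q}=M(q)^*.
\end{align*}
Therefore $\delta(\Delta^{\ii t}P_A,P_B(s))\le c(t)+c(t-s)$. Together with
\eqref{c-bound} this gives \eqref{two-b} and \eqref{two-c}.
\end{proof}

\subsection{A dimension-free estimate}
The first inequality of Proposition \ref{prop-two} is all that Theorem
\ref{thm-ext} requires.

\begin{proof}[Proof of Theorem \ref{thm-ext}]
Let $s$ be uniformly distributed in $[-1,1]$ and put $Z_i=P_{A_i}(s)$. By
\eqref{two-a}, both $Z_i\star Z_j$ and $Z_j\star Z_i$ are close to
$P_{A_iA_j}(s)$, so that $\E\,\delta(Z_i,Z_j)\lesssim\sqrt{\eps_{ij}}$. Lemma
\ref{lem-emitter}(2) gives
\[
\E\,\delta(Z_i^{\star l},Z_j^{\star m})\lesssim k^2\sqrt{\eps_{ij}}\qquad(l,m\le k).
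\]
Next apply \eqref{two-a} to the pairs $(A_i,A_{i+1}\cdots A_n)$. By Lemma
\ref{lem-emitter}(1) and a telescoping sum,
\[
\E\norm{Z_1\star\cdots\star Z_n-P_{\bA}(s)}\lesssim\sum_{i<n}\sqrt{\eps_i}.
\]
Since $[P_{\bA}(s)]_{\bA}=\rho_{\bA}$, Proposition \ref{prop-reorder} and Lemma
\ref{lem-entropy} yield a $k$-extendible $\sigma$ with
$\norm{\rho_{\bA}-\sigma}_1\lesssim\sqrt{n\eps}+k^2n\sqrt{n\eps}$.
\end{proof}

With Proposition \ref{prop-definetti} this already proves faithfulness, with
exponent $\frac16$. The rest of the paper improves $k^2$ to $k$.

\subsection{The real interpolation formula}
Call an emitter $Y$ \emph{symmetric} if, in some orthonormal basis of its output
space, the family $(y_\beta^*)$ is a permutation of $(y_\beta)$. A self-adjoint
emitter in $S_2(AE)$, such as $\Delta^{\ii t}P_A$, is symmetric. Powers of a
symmetric emitter are symmetric. For such $Y$ we have, by taking adjoints,
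\begin{equation}\label{adjoint}
\delta(h^*,Y)=\delta(h,Y)\qquad(h\in S_2(E)).
\end{equation}
For $x\in S_2(E)$ write $\hat x=D^{-1/4}xD^{-1/4}$, and define operators on
$S_2(E)$ by
\[
T_Yh=\sum_\beta\hat y_\beta^{\,*}\,h\,\hat y_\beta,\qquad L_Y=1-T_Y .
\]
They are self-adjoint, and $T_{Y^{\star m}}=T_Y^m$.

Let $h=D^{1/4}xD^{1/4}$ and $r>0$. Consider the $K$-functional of $x$ between
the column and the row norm,
\[
\inf_{x=x_1+x_2}\Vert x_1D^{1/2}\Vert^2+r\Vert D^{1/2}x_2\Vert^2 .
\]
At the optimal decomposition, $x_1D^{1/2}$ and $D^{1/2}x_2$ are equal to
\[
p_r=\frac{r\Delta^{3/4}}{1+r\Delta}\,h\qquad\text{and}\qquad
q_r=\frac{\Delta^{1/4}}{1+r\Delta}\,h .
\]
We will only use the following relations, which are immediate from these
formulas:
\begin{equation}\label{minimizer}
\Delta^{1/4}p_r+\Delta^{-1/4}q_r=h,\qquad
\Delta^{-1/4}p_r=r\Delta^{1/4}q_r=\frac{r\Delta^{1/2}}{1+r\Delta}\,h .
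\end{equation}
The first formula below is the column plus row description of $OH$ from
\cite[section 4.1]{JL08}, applied to the quadratic form of $L_Y$. The weight in
the second one is familiar from the theory of KMS-symmetric semigroups; see
\cite{VW23,CR25}.

\begin{thm}\label{thm-interp}
Let $Y$ be a symmetric emitter and $h\in S_2(E)$. Then
\begin{align}
\langle h,L_Yh\rangle
&=\frac1{2\pi}\int_0^\infty\big(\delta(p_r,Y)^2+r\,\delta(q_r,Y)^2\big)\frac{dr}{r^{3/2}}\label{real}\\
&=\int_\R\delta(\Delta^{\ii t}h,Y)^2\frac{dt}{\cosh2\pi t}.\label{mellin}
\end{align}
\end{thm}

\begin{proof}
For $g\in S_2(E)$ we have
$\Delta^{-1/4}T_Y\Delta^{1/4}g=\sum_\beta D^{-1/2}y_\beta^*gD^{-1/2}y_\beta$.
Since $\norm{Y\star g}=\norm{g\star Y}=\norm{g}$, expanding the square gives
\[
\tfrac12\delta(g,Y)^2=\re\langle\Delta^{-1/4}g,L_Y\Delta^{1/4}g\rangle
=\re\langle\Delta^{1/4}g,L_Y\Delta^{-1/4}g\rangle .
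\]
Use the first expression for $p_r$ and the second for $q_r$. By
\eqref{minimizer},
\[
\tfrac12\big(\delta(p_r,Y)^2+r\,\delta(q_r,Y)^2\big)
=\re\Big\langle\frac{r\Delta^{1/2}}{1+r\Delta}h,\,L_Yh\Big\rangle .
\]
Now \eqref{real} follows from
$\int_0^\infty\lambda^{1/2}r^{-1/2}(1+r\lambda)^{-1}dr=\pi$ for $\lambda>0$.

The vectors $r^{-1/4}p_r$ and $r^{1/4}q_r$ are equal to
$(r\Delta)^\theta(1+r\Delta)^{-1}h$ with $\theta=\frac34$ and $\theta=\frac14$.
Their Mellin transforms are
\[
\int_0^\infty\frac{(r\Delta)^\theta}{1+r\Delta}\,h\;r^{-\ii t}\,\frac{dr}r
=\frac{\pi}{\sin\pi(\theta-\ii t)}\,\Delta^{\ii t}h ,
\]
and $|\sin\pi(\theta-\ii t)|^2=\frac12\cosh2\pi t$ for both values of $\theta$.
Apply the linear map $g\mapsto Y\star g-g\star Y$ and Plancherel's theorem. Each
of the two terms of \eqref{real} then gives one half of \eqref{mellin}.
\end{proof}

\subsection{The case of long words}
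For symmetric emitters $X$ and $Y$ put
\[
\Gamma(X,Y)=\int_\R\delta(\Delta^{\ii t}X,Y)^2\frac{dt}{\cosh2\pi t}.
\]

\begin{prop}\label{prop-words}
We have $\Gamma(X^{\star l},Y^{\star m})\le lm\,\Gamma(X,Y)$ for all $l,m\ge0$.
In particular
\[
\Gamma(P_{A_i}^{\star l},P_{A_j}^{\star m})\le\frac8\pi\,lm\,\eps_{ij}.
\]
\end{prop}

\begin{proof}
By \eqref{mellin}, $\Gamma(X,Y)=\sum_\alpha\langle x_\alpha,L_Yx_\alpha\rangle$.
Applied to $Y^{\star2}$, the same formula gives $1-T_Y^2\ge0$, so the spectrum
of $T_Y$ lies in $[-1,1]$. On this interval $1-\lambda^m\le m(1-\lambda)$. Hence
$L_{Y^{\star m}}\le mL_Y$, and $\Gamma(X,Y^{\star m})\le m\,\Gamma(X,Y)$. By
Lemma \ref{lem-emitter}(3), $\Gamma$ is symmetric in its two arguments. Thus
\[
\Gamma(X^{\star l},Y^{\star m})\le m\,\Gamma(Y,X^{\star l})\le lm\,\Gamma(Y,X).
\]
The last assertion follows from \eqref{two-c}.
\end{proof}

\section{The change of phase}\label{sec-phase}

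Proposition \ref{prop-words} controls commutators only on average over a
relative rotation $\Delta^{\ii t}$. We therefore need to know that rotating one
emitter hardly changes its correlations with the others. This is the second use
of the decomposition \eqref{minimizer}.

\begin{lem}\label{lem-log}
Let $Y\in S_2(AE)$ be a self-adjoint emitter, let $v$ be an operator on $A$, and
put $\phi=\tr_A(vYY^*)$. Then, for all $h\in S_2(E)$,
\[
\big|\tr\big(\hat\phi\,(\log\Delta)h\big)\big|
\le\sqrt2\,\pi\,\norm{v}_\infty\langle h,L_Yh\rangle^{1/2}.
\]
\end{lem}

\begin{proof}
Assume $\norm{v}_\infty=1$ and put $\psi=\tr_A(Y^*vY)$. For $g\in S_2(E)$,
\begin{align*}
\langle Y,v(Y\star g)\rangle&=\tr(\psi D^{-1/2}g)=\tr(\hat\psi\,\Delta^{-1/4}g),\\
\langle Y,v(g\star Y)\rangle&=\tr(\phi\,gD^{-1/2})=\tr(\hat\phi\,\Delta^{1/4}g).
\end{align*}
As $\norm{Y}=1$, it follows that
\begin{equation}\label{col}
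\big|\tr(\hat\psi\,\Delta^{-1/4}g)-\tr(\hat\phi\,\Delta^{1/4}g)\big|\le\delta(g,Y).
\end{equation}
Replace $v,g$ by $v^*,g^*$, take complex conjugates and use \eqref{adjoint}.
This gives
\begin{equation}\label{row}
\big|\tr(\hat\psi\,\Delta^{1/4}g)-\tr(\hat\phi\,\Delta^{-1/4}g)\big|\le\delta(g,Y).
\end{equation}
Take $g=p_r$ in \eqref{col} and $g=rq_r$ in \eqref{row}. By \eqref{minimizer}
the two terms containing $\hat\psi$ are equal. Moreover
$\Delta^{1/4}p_r-r\Delta^{-1/4}q_r=r(\Delta-1)(1+r\Delta)^{-1}h$. Hence
\begin{align*}
\Big|\tr\Big(\hat\phi\,\frac{r(\Delta-1)}{1+r\Delta}h\Big)\Big|
&\le\delta(p_r,Y)+r\,\delta(q_r,Y)\\
&\le(1+r)^{1/2}\big(\delta(p_r,Y)^2+r\,\delta(q_r,Y)^2\big)^{1/2}.
\end{align*}
Integrate against $\frac{dr}{r(1+r)}$ and use
$\log\lambda=\int_0^\infty\frac{(\lambda-1)\,dr}{(1+r)(1+r\lambda)}$. By the
Cauchy--Schwarz inequality and \eqref{real},
\[
\big|\tr\big(\hat\phi\,(\log\Delta)h\big)\big|^2
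\le\int_0^\infty\frac{dr}{r^{1/2}(1+r)}\cdot2\pi\langle h,L_Yh\rangle
=2\pi^2\langle h,L_Yh\rangle .\qedhere
\]
\end{proof}

\begin{thm}\label{thm-phase}
Let $Y\in S_2(AE)$ be a self-adjoint emitter, and let $X$ be any emitter, with
output space $K$. Put $\omega(t)=[X\star\Delta^{\ii t}Y]_{KA}$. Then
\[
\norm{\omega'(t)}_1\le2\pi\,(\dim A)\;\delta(X,\Delta^{\ii t}Y)^{1/2}.
\]
\end{thm}

\begin{proof}
Replacing $Y$ by $\Delta^{\ii t}Y$, we may assume $t=0$. Let $N=\dim A$. For an
operator $z$ on $K$ put
\[
\Theta(z)=\sum_{\alpha,\alpha'}\langle e_\alpha,ze_{\alpha'}\rangle\,
D^{-1/2}x_\alpha^*x_{\alpha'}D^{-1/2}.
\]
The map $\Theta$ is unital and completely positive. Choose $N^2$ unitaries
$v_\nu$ on $A$ which are orthogonal in $S_2(A)$, for instance the Weyl
operators. Let $w$ be a contraction on $KA$ and write
$w=\sum_\nu z_\nu\otimes v_\nu$. Taking the partial traces of $w^*w$ and $ww^*$
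over $A$, we get
\begin{equation}\label{rowcol}
\sum_\nu z_\nu^*z_\nu\le1,\qquad\sum_\nu z_\nu z_\nu^*\le1 .
\end{equation}
With $h_\nu=D^{1/4}\Theta(z_\nu)D^{1/4}$ and $\phi_\nu=\tr_A(v_\nu YY^*)$ we have
\[
\tr\big(w\,\omega(t)\big)=\sum_\nu\tr\big(\Theta(z_\nu)D^{\ii t}\phi_\nu D^{-\ii t}\big)
=\sum_\nu\tr\big(\hat\phi_\nu\,\Delta^{-\ii t}h_\nu\big).
\]
Lemma \ref{lem-log} and the Cauchy--Schwarz inequality give
\begin{equation}\label{derivative}
\big|\tr\big(w\,\omega'(0)\big)\big|
\le\sqrt2\,\pi N\Big(\sum_\nu\langle h_\nu,L_Yh_\nu\rangle\Big)^{1/2}.
\end{equation}

Let $R_\nu$ be right multiplication by $\Theta(z_\nu)^*$ on $S_2(E)$, and put
$G=\sum_\nu z_\nu\otimes R_\nu$. Then $\sum_\nu R_\nu^*R_\nu$ is right
multiplication by $\sum_\nu\Theta(z_\nu)^*\Theta(z_\nu)$. This operator is at
most $1$ by the Schwarz inequality for $\Theta$ and \eqref{rowcol}. Therefore
\[
\norm{G}_\infty\le\Big\Vert\sum_\nu z_\nu z_\nu^*\Big\Vert_\infty^{1/2}
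\Big\Vert\sum_\nu R_\nu^*R_\nu\Big\Vert_\infty^{1/2}\le1 .
\]
Let $G$ act as the identity on the output space of $Y$. Then
\begin{align*}
\langle Y\star X,G(Y\star X)\rangle
&=\sum_\nu\tr\big(D^{1/2}\Theta(z_\nu)D^{1/2}\Theta(z_\nu)^*\big)
=\sum_\nu\langle h_\nu,h_\nu\rangle,\\
\langle X\star Y,G(X\star Y)\rangle
&=\sum_{\nu,\beta}\tr\big(y_\beta^*\Theta(z_\nu)y_\beta\Theta(z_\nu)^*\big)
=\sum_\nu\langle h_\nu,T_Yh_\nu\rangle .
\end{align*}
Both $Y\star X$ and $X\star Y$ are unit vectors, so
$\sum_\nu\langle h_\nu,L_Yh_\nu\rangle\le2\,\delta(X,Y)$. Insert this in
\eqref{derivative} and take the supremum over $w$.
\end{proof}

\section{A result for one copy}\label{sec-one}

From now on $t_1,\dots,t_{n-1}$ are independent and uniformly distributed in
$[0,1]$, $t_n=0$, and
\begin{equation}\label{rotated}
Z_i=\Delta^{\ii t_i}P_{A_i}\qquad(1\le i\le n).
\end{equation}
Recall that $d=\max_{i<n}d_i$.

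\begin{thm}\label{thm-one}
We have
\[
\E\norm{[Z_1\star\cdots\star Z_n]_{\bA}-\rho_{\bA}}_1
\lesssim\sqrt{n\eps}+nd\,(n\eps)^{1/4}.
\]
\end{thm}

\begin{proof}
Put $W_i=Z_1\star\cdots\star Z_{i-1}$, with $W_1=D^{1/2}$, and
\[
\omega_i=[W_i\star P_{A_i\cdots A_n}]_{\bA}.
\]
Then $\omega_1=\rho_{\bA}$ and $\omega_n=[Z_1\star\cdots\star Z_n]_{\bA}$. Fix
$i<n$ and write $A=A_i$, $B=A_{i+1}\cdots A_n$. Let $s$ be uniformly distributed
in $[0,1]$ and independent of the $t_j$, and put $Q=P_B(s)$. We go from
$\omega_i$ to $\omega_{i+1}$ in three steps.

First we split off the party $A$. With the unitary
$u=D^{\ii s}\rho_{AE}^{-\ii s}$ we have $P_A=P_A(s)u$, and so
\[
\norm{Q\star P_A-P_{AB}(s)u}=\norm{P_B(s)\star P_A(s)-P_{AB}(s)} .
\]
By \eqref{depends}, $[W_i\star(P_{AB}(s)u)]_{\bA}=\omega_i$. Hence \eqref{two-a}
and \eqref{marginal} give
\begin{equation}\label{step1}
\E\norm{\omega_i-[W_i\star Q\star P_A]_{\bA}}_1\lesssim\sqrt{\eps_i}.
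\end{equation}

Next we rotate $P_A$. Let $X=W_i\star Q$. By Lemma \ref{lem-emitter},
\[
\delta(X,\Delta^{\ii t}P_A)
\le\sum_{j<i}\delta\big(\Delta^{\ii(t-t_j)}P_A,P_{A_j}\big)+\delta(\Delta^{\ii t}P_A,Q).
\]
Thus, for all values of $s$ and of the $t_j$, \eqref{two-b} and Lemma
\ref{lem-entropy} give
\[
\int_0^1\delta(X,\Delta^{\ii t}P_A)\,dt
\lesssim\sum_{j<i}\sqrt{\eps_{ij}}+\sqrt{\eps_i}\lesssim\sqrt{n\eps}.
\]
Integrate the estimate of Theorem \ref{thm-phase} over $[0,t_i]$ and use the
concavity of the square root. We obtain
\begin{equation}\label{step2}
\norm{[W_i\star Q\star P_A]_{\bA}-[W_i\star Q\star Z_i]_{\bA}}_1\lesssim d\,(n\eps)^{1/4}.
\end{equation}

Last we exchange $Q$ and $Z_i$. By \eqref{depends},
$[W_i\star Z_i\star Q]_{\bA}=\omega_{i+1}$, and
$\E\,\delta(Z_i,Q)\lesssim\sqrt{\eps_i}$ by \eqref{two-b}. Hence
\begin{equation}\label{step3}
\E\norm{[W_i\star Q\star Z_i]_{\bA}-\omega_{i+1}}_1\lesssim\sqrt{\eps_i}.
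\end{equation}
Add \eqref{step1}, \eqref{step2} and \eqref{step3}, sum over $i<n$, and apply
Lemma \ref{lem-entropy}.
\end{proof}

\section{An application of the de Finetti estimate}\label{sec-final}

We can now pass from one copy of each party to $k$ copies.

\begin{prop}\label{prop-linear}
For every $k\ge1$ there is a $k$-extendible state $\sigma$ with
\[
\norm{\rho_{\bA}-\sigma}_1\lesssim nk\sqrt{n\eps}+nd\,(n\eps)^{1/4}.
\]
\end{prop}

\begin{proof}
Take the emitters \eqref{rotated}. For $i<j$ the variable $t_i-t_j$ has a
density which is bounded by $1$ and supported in $[-1,1]$. So for $l,m\le k$,
Lemma \ref{lem-emitter}(3) and Proposition \ref{prop-words} give
\[
\E\,\delta(Z_i^{\star l},Z_j^{\star m})^2
\le\cosh(2\pi)\,\Gamma(P_{A_i}^{\star l},P_{A_j}^{\star m})\lesssim k^2\eps_{ij}.
\]
Thus Proposition \ref{prop-reorder} applies with
$\eta_{ij}\lesssim k\sqrt{\eps_{ij}}$, and
$\sum_{i<j}\eta_{ij}\lesssim nk\sqrt{n\eps}$ by Lemma \ref{lem-entropy}. Combine
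this with Theorem \ref{thm-one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} and Corollary \ref{cor-faithful}]
By Propositions \ref{prop-linear} and \ref{prop-definetti}, for every $k\ge1$
there is a fully separable $\sigma$ with
\[
\norm{\rho_{\bA}-\sigma}_1\lesssim nk\sqrt{n\eps}+nd\,(n\eps)^{1/4}+\frac{nd^2}k .
\]
We want the bound $nd\,(n\eps)^{1/4}=n^{5/4}d\,\eps^{1/4}$. It is trivial if
$n\eps\ge1$. If $\eps=0$, let $k\to\infty$. Otherwise take
$k=\lceil d\,(n\eps)^{-1/4}\rceil$. Then $k\le2d\,(n\eps)^{-1/4}$, and each of
the three terms is at most $2nd\,(n\eps)^{1/4}$. By the reduction at the
beginning of section \ref{sec-prelim}, this proves Theorem \ref{thm-main}. The
corollary follows, since fully separable states have $\Esq=0$.
\end{proof}

\begin{rem}\label{rem-sharp}{\rm
Two examples limit the possible improvements of Theorem \ref{thm-main}.

The antisymmetric state on $\mathbb{C}^d\otimes\mathbb{C}^d$ has distance at
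least $1$ from the separable states in trace norm, and its squashed entanglement
is $O(1/d)$ (\cite{CSW12}). Adding parties in a product state does not affect
either bound. So the factor $d$ cannot be replaced by anything of smaller order
than $d^{1/4}$.

Now let $\rho$ be the pure state
$\sqrt{1-p}\,|0\cdots0\rangle+\sqrt p\,|1\cdots1\rangle$ of $n$ qubits, with
$0<p\le\frac12$. The trivial extension gives $\Esq(\rho)\lesssim np\log(1/p)$.
The partial transpose of $\rho$ on the first qubit has the eigenvalue
$-\sqrt{p(1-p)}$, so the distance of $\rho$ from the fully separable states is
at least of order $\sqrt p$. Letting $p\to0$, we see that no exponent larger
than $\frac12$ is possible.
}\end{rem}

\end{document}
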